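\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][]{\par\noindent\underline{Proof}#1\quad}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{The Exact Threshold for Static Errors in Single-Qubit Aharonov-Anandan Phase Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a qubit whose pulses all carry arbitrary, unrelated and unknown static errors can execute every gate to any accuracy, in one fixed frame and at polylogarithmic cost, if and only if the bound on the error angle is less than $2\pi/3-\arccos(1/4)\approx44.48^\circ$. No exact gate, exact inverse, ancilla or calibration is needed.
\end{abstract}

In the scheme of Wang and Matsumoto [1], two orthogonal states of a SQUID qubit run through closed loops and acquire the Aharonov-Anandan (AA) phases $\pm\gamma$. The resulting gate rotates the Bloch sphere by $2\gamma$. In answer to Blais and Tremblay [2], they explained in ref.~[3] that $\gamma$ is read from the return probability of a superposition, and that the gate survives errors which leave the enclosed area unchanged. Here we drop the condition on the area, and every other condition on the form of a static error. We keep only a bound on its size, and we find exactly which bounds can be tolerated.

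Write $R(n,\phi)$ for the rotation by $\phi$ about the unit vector $n$, and $d(g,h)\in[0,\pi]$ for the angle of the rotation $g^{-1}h$. For each $g\in SO(3)$ fix a pulse, such as an AA loop, that is meant to produce $g$. The rotation it really produces is $F(g)$, the same at every use. Any map $F$ with
\[
d(F(g),g)\le\theta\qquad\text{for all }g
\]
is called a \emph{$\theta$-device}. Both the area and the axis of a loop may be wrong. The map need not be continuous, and $F(g^{-1})$ need not be the inverse of $F(g)$. A sequence of pulses $w=(g_1,\dots,g_L)$ has the value $w(F)=F(g_1)\cdots F(g_L)$. Put
\[
\phi_0=\arccos\tfrac14,\qquad \theta_*=\tfrac{2\pi}3-\phi_0=44.477\ldots^\circ .
\]

\begin{theorem}
There is an absolute constant $c$ for which the following holds.

(a) Let $\theta<\theta_*$. For each $g\in SO(3)$ and $0<\eta<1/2$ there is a sequence $w_{g,\eta}$ of at most $C_\theta\log^c(1/\eta)$ pulses, and for each $\theta$-device $F$ there is a rotation $W_F$, such that
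\[
d\big(w_{g,\eta}(F),\,W_F\,g\,W_F^{-1}\big)\le\eta\qquad\text{for all }F,\ g,\ \eta .
\]

(b) Let $\theta\ge\theta_*$. There is a $\theta$-device on which no sequence comes closer than $27^\circ$ to a phase gate with $\gamma=\pi/8$, about any axis.

(c) For $\theta>0$, the length in (a) cannot be reduced to $o(\log(1/\eta))$.
\end{theorem}

The sequences do not depend on $F$, and the frame $W_F$ does not depend on $g$ or $\eta$. The frame cannot be avoided, since $F(g)=WgW^{-1}$ is a $\theta$-device whenever $d(W,1)\le\theta/2$. It cancels between consecutive gates and does not change $\gamma$. Part (b) applies even to someone who knows $F$, so ignorance of the errors does not lower the threshold at all. The angle $\theta_*$ corresponds to an average gate infidelity of about $9.5\%$ for every pulse.

The frame also drops out of the detection of $\gamma$. Prepare $|\!\downarrow\rangle$, apply $W_FR(e_j,2\gamma)W_F^{-1}$, where $e_1,e_2,e_3$ are the coordinate axes, and measure in the original basis. The return probability is $\Pi_j=1-(1-m_j^2)\sin^2\gamma$, where $m=W_F^{-1}\hat z$. Hence
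\[
\Pi_1+\Pi_2+\Pi_3=2+\cos2\gamma .
\]
The sequences of Theorem 1 reproduce this interference pattern to within $3\eta/2$ on every $\theta$-device.

Most earlier methods need the errors of different pulses to be related. The arbitrarily accurate composite pulses of refs.~[4,5] treat an amplitude error common to all pulses. Recent geometric and composite gates add a common detuning [6,7]. Dynamically corrected gates remove a fixed error Hamiltonian to any order [8], and ref.~[9] gives general existence criteria at leading order. Within their models these methods work in the laboratory frame.

The closest work that we know is that of Reichardt and Grover [10]. They assume that the errors are small and that every faulty pulse can be inverted exactly. They obtain polylogarithmic cost when the error depends only on the rotation angle, and cost polynomial in $1/\eta$ for over-rotations that also depend on the axis. Ref.~[11] cancels an arbitrary unknown unitary, but it uses exact control pulses, and for large errors it is randomized. Ref.~[12] compiles without inverses when the gates are known. The link between universality and the covering radii of subgroups is due to Freedman, Kitaev and Lurie [13], and $\theta_*$ is the classical covering radius of the icosahedral group. The new content of Theorem 1 is that fixed sequences correct all errors up to this radius.

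For the conditional phase gate, Calderon-Vargas and Kestner [14] correct any systematic error of the entangling operation, assuming ideal single-qubit gates. Theorem 1 lets us remove that assumption. We regard a gate in $PU(2)=SO(3)$ or $PU(4)$ as the orthogonal matrix by which it acts on the Lie algebra, and we use the operator norm. On $SO(3)$ this gives $\|g-h\|=2\sin(d(g,h)/2)$.

\begin{theorem}
There are absolute constants $\kappa>0$ and $c'$ for which the following holds. Let $\theta<\theta_*$. Let two qubits be driven separately by $\theta$-devices $F_1,F_2$, and let a conditional pulse produce a fixed unknown gate $V$ with $\|V-\mathrm{CZ}\|\le\kappa$. For each $g\in PU(4)$ and $0<\eta<1/2$ there is a sequence of at most $C'_\theta\log^{c'}(1/\eta)$ pulses, independent of $F_1,F_2,V$, whose value is within $\eta$ of $WgW^{-1}$, where $W=W_{F_1}\otimes W_{F_2}$.
\end{theorem}

Each qubit keeps its own frame in all the gates that act on it. In a circuit of any size the frames therefore appear only at the input and the output.

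We now prove the fault tolerance. A \emph{word} may contain inverses of its letters. A \emph{positive word} may not, and only positive words can be executed. Lemma 1 selects pulses that stay universal under all allowed errors. Lemma 2 turns this into words that work for all those errors at once. Lemma 3, the main step, removes the inverses. Lemma 4 makes the convergence fast.

We lift rotations to unit quaternions, so that $\cos(d/2)$ is the absolute value of an inner product in $\mathbb R^4$. Note that
\[
\cos\tfrac{\phi_0}2=\sqrt{\tfrac58},\qquad
\cos\tfrac{\theta_*}2=\tfrac{3+\sqrt5}{\sqrt{32}},\qquad
\sin\tfrac{\theta_*}2=\tfrac{\sqrt5-1}2\,\sin\tfrac{\phi_0}2 .
\]

\begin{pf}[ of Theorem 1(b) and (c)]
The 120 quaternions over the icosahedral group are the vertices of the regular 600-cell. Its facets are regular tetrahedra whose vertices are $36^\circ$ apart [15]. Each facet is therefore at distance $\sqrt{(1+3\cos36^\circ)/4}=\cos(\theta_*/2)$ from the origin, and the polytope contains the ball of this radius. So every unit quaternion has inner product at least $\cos(\theta_*/2)$ with some vertex.

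Let $F(g)$ be an icosahedral rotation nearest to $g$. This is a $\theta_*$-device. Every sequence on it has angle $0^\circ$, $72^\circ$, $120^\circ$, $144^\circ$ or $180^\circ$, while the target has angle $45^\circ$. This proves (b).

For (c), let $F$ round every rotation to a finite $\theta$-net with $m\ge2$ elements. Sequences of length at most $L$ produce at most $m^{L+1}$ angles. These must come within $\eta$ of every point of $[0,\pi]$, so $m^{L+1}\ge\pi/(2\eta)$.
\end{pf}

From now on $\theta<\theta_*$. Choose a finite set $N$ of unit vectors, containing $\hat z$ and $\hat x$, such that every unit vector makes an angle less than $(\theta_*-\theta)/2$ with some member. Enlarge it so that each member is perpendicular to another. We use only the pulses for $R(n,\phi_0)$ with $n\in N$, and we write $A_n=F(R(n,\phi_0))$.

\begin{lemma}
On every $\theta$-device, $A_n$ has its angle in $(0,2\pi/3)$ and its axis within $39^\circ$ of $n$. If $n\perp n'$, the group generated by $A_n$ and $A_{n'}$ is octahedral, icosahedral or dense. The group generated by all the $A_n$ is dense.
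\end{lemma}

\begin{pf}
The angle $\phi$ of $A_n$ differs from $\phi_0$ by at most $\theta$, so $0<\phi<2\pi/3$. If the axis makes an angle $\psi$ with $n$, then
\[
\cos\tfrac\theta2\le\cos\tfrac{\phi_0}2\cos\tfrac\phi2+\sin\tfrac{\phi_0}2\sin\tfrac\phi2\cos\psi .
\]
Since $\theta<\phi_0$, the angle $\psi$ is acute. The Cauchy-Schwarz inequality gives $\sin\psi\le\sin(\theta/2)/\sin(\phi_0/2)<(\sqrt5-1)/2$, so $\psi<39^\circ$.

A proper closed subgroup of $SO(3)$ lies in a copy of $O(2)$, or is tetrahedral, octahedral or icosahedral. For $n\perp n'$ the axes of $A_n$ and $A_{n'}$ are not collinear, and neither rotation is a half-turn. This excludes $O(2)$. The tetrahedral group has no angle in $(0,2\pi/3)$, so it is excluded too.

In standard coordinates the quaternions over the two remaining groups have, up to signs and order, the entries
\[
(1,0,0,0),\quad \tfrac12(1,1,1,1),\quad \tfrac1{\sqrt2}(1,1,0,0),\quad
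\tfrac14(\sqrt5+1,\,2,\,\sqrt5-1,\,0).
\]
The rotation by $\phi_0$ about $(1,1,1)/\sqrt3$ lifts to $(\sqrt5,1,1,1)/\sqrt8$. Its inner products with these four types are at most
\[
\sqrt{\tfrac58},\qquad \tfrac{3+\sqrt5}{\sqrt{32}},\qquad \tfrac{1+\sqrt5}4,\qquad \tfrac{3+\sqrt5}{\sqrt{32}} .
\]
None exceeds $\cos(\theta_*/2)$. Thus for every octahedral or icosahedral subgroup, some $R(m,\phi_0)$ is at distance at least $\theta_*$ from it. Take $n\in N$ nearest to $m$. Then $d(A_n,R(m,\phi_0))\le\theta+2\angle(n,m)<\theta_*$, so $A_n$ is outside that subgroup.
\end{pf}

For a formal signed sum $r=\sum_j\epsilon_ja_j$ of group elements, with $\epsilon_j=\pm1$ and the terms in a fixed order, put $E^r=\prod_ja_jE^{\epsilon_j}a_j^{-1}$. The Baker-Campbell-Hausdorff formula gives
\begin{equation}\label{pow}
(e^f)^r=\exp\big(rf+O(\|f\|^2)\big),
\end{equation}
where $r$ acts on the Lie algebra as a sum of matrices. The implied constant depends only on the number of terms.

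We also need a special case of Kaplansky's Stone-Weierstrass theorem [16]. Let $X$ be a compact metric space. A closed unital $*$-subalgebra of $C(X,M_m(\mathbb C))$ whose members can take arbitrary values at any one or two points is the whole algebra.

\begin{lemma}
Let $G$ be $PU(2)$ or $PU(4)$, let $X$ be a compact metric space, and let $\Gamma$ be a group of continuous maps $X\to G$. Suppose that the values of $\Gamma$ at each point are dense in $G$. Suppose also that for $x\ne y$ no automorphism of $G$ sends $a(x)$ to $a(y)$ for all $a\in\Gamma$. Then every constant map is a uniform limit of elements of $\Gamma$.
\end{lemma}

\begin{pf}
We may take $\Gamma$ to be closed. Since $G$ is simple, Goursat's lemma shows that the values at two distinct points are dense in $G\times G$. Let $\mathfrak g$ be the Lie algebra, and write $|a|$ for the function $\|a(x)-1\|$.

\emph{Step 1. For any $x_0$ and $\varepsilon>0$, some $a\in\Gamma$ has $a(x_0)\ne1$ and $|a|\le\varepsilon$ everywhere.} We use nested commutators, as in Thom's construction of almost laws [17]. If $a,b$ are nontrivial at $x_0$, the conjugates of $b(x_0)$ generate $G$, which has no center. So we can choose $h\in\Gamma$ such that $a\circ b=[a,hbh^{-1}]$ is nontrivial at $x_0$. At every point $|a\circ b|\le2|a||b|$.

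By density and compactness there are open sets $U_1,\dots,U_m$ covering $X$ and elements $a_i\in\Gamma$ with $a_i(x_0)\neq1$ and $|a_i|\le1/4$ on $U_i$. Replace $a_i$ by $a_i\circ a_i$ repeatedly until $|a_i|\le4^{-m}\varepsilon$ on $U_i$. Since $|b|\le2$ for every $b$, the element $a=(\cdots(a_1\circ a_2)\cdots)\circ a_m$ obeys $|a|\le4^{m-1}\min_i|a_i|\le\varepsilon$.

\emph{Step 2. The signed sums of elements of $\Gamma$ are dense in $C(X,\mathrm{End}\,\mathfrak g)$.} Let $\mathcal A$ be the closure of this ring. The conjugates of a nontrivial element of $G$ have no common nonzero fixed vector in $\mathfrak g$. By Step 1 and compactness there are $b_1,\dots,b_l\in\Gamma$ with $|b_i|\le1/2$ that have no such vector at any point. For large $k$ the signed sum
\[
s=\sum_i\big((1-b_i^{-1})(1-b_i)\big)^k
\]
is everywhere positive definite and of norm less than 1. Hence $\sup_X\|1-2s\|<1$, and $s\sum_{j\ge0}(1-2s)^j=\frac12$ lies in $\mathcal A$.

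It follows that $\mathcal A$ is a real algebra. It is closed under transposition because $a^T=a^{-1}$. Its values at two distinct points contain the span of $G\times G$, which is $\mathrm{End}\,\mathfrak g\oplus\mathrm{End}\,\mathfrak g$ by Burnside's theorem. Now apply Kaplansky's theorem to $\mathcal A+i\mathcal A$.

\emph{Step 3. Passage to the group.} Fix a signed sum $r$ with $\|1-2r\|\le1/4$, where norms are now suprema over $X$. Let $e^f\in\Gamma$, and iterate $y\mapsto y\,(y^{-2}e^f)^r$ from $y=1$. Write $y=\exp(f/2+\xi)$. By (\ref{pow}) the iteration is
\[
\xi\mapsto(1-2r)\xi+O\big((\|f\|+\|\xi\|)\,\|\xi\|\big).
\]
If $\|f\|$ is below a fixed constant, each step at least halves $\|\xi\|$, so $e^{f/2}\in\Gamma$. Repeating this and taking limits gives $e^{tf}\in\Gamma$ for all real $t$.

Let $\mathcal L$ be the set of all $f\in C(X,\mathfrak g)$ with this last property. It is a closed linear space by the Trotter formula. It is invariant under $\Gamma$, and hence under $\mathcal A$. By Step 1 it contains finitely many $f_i$ with no common zero. Any $f\in C(X,\mathfrak g)$ equals $\sum_iM_if_i$ with $M_i=ff_i^T/\sum_jf_j^Tf_j\in\mathcal A$, so $f\in\mathcal L$. Every constant in $G$ is an exponential, and therefore lies in $\Gamma$.
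\end{pf}

Consider two rotations $A,B$ with angles in $(0,\pi)$ and noncollinear axes. We say that they are in \emph{standard position} if the axis of $A$ is $\hat z$ and the axis of $B$ lies in the half-plane $y=0$, $x>0$. Every such pair is brought to standard position by a unique conjugation, which depends continuously on the pair. All automorphisms of $SO(3)$ are conjugations. So the second hypothesis of Lemma 2 holds for the words on any set of tuples whose first two entries are in standard position.

\begin{lemma}
For each $n\in N$ and $\eta>0$ there is a sequence whose value is within $\eta$ of $A_n^{-1}$ on every $\theta$-device.
\end{lemma}

\begin{pf}
Choose $n'\in N$ perpendicular to $n$. Let $K$ be the compact set of all possible pairs $(A,B)=(A_n,A_{n'})$, brought to standard position. Let $K_0$ consist of the pairs in $K$ that generate dense groups. Call a compact set $Y\subset K$ \emph{reversible} if $A^{-1}$ and $B^{-1}$ are uniform limits on $Y$ of positive words in $A,B$. The claim is invariant under conjugation, so it suffices to show that $K$ is reversible.

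\emph{Step 1. Each point of $K_0$ has a reversible neighborhood.} At such a point the positive words are dense, because a closed subsemigroup of a compact group is a group. Let $P_1,P_2,P_3$ be the half-turns about the coordinate axes. As matrices they obey $1+P_1+P_2+P_3=0$. Fix a small $\delta>0$. Choose positive words $p_j$ with $\|p_j-P_j\|<\delta$ at the given point. For each $z\in\{A,B,p_1,p_2,p_3\}$ choose a positive word $z^*$ such that $E_z=zz^*$ obeys $\|E_z-1\|<\delta$ there. These inequalities persist on a compact neighborhood.

Put $M_z=E_zE_{p_1}E_{p_2}E_{p_3}$, and replace all five words $z^*$ simultaneously by
\[
z^*\prod_{j=1}^3p_jM_z\,p_j^* .
\]
The new words are positive. If all the old $E_z$ were within $\varepsilon\le\delta$ of 1, the new $E_z$ is
\[
E_z\prod_{j=1}^3(p_jM_zp_j^{-1})E_{p_j}
=\exp\big((1+p_1+p_2+p_3)\log M_z+O(\varepsilon^2)\big)=1+O(\delta\varepsilon).
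\]
The constants are absolute. For small $\delta$ each replacement at least halves $\varepsilon$, so $z^*\to z^{-1}$ uniformly on the neighborhood.

\emph{Step 2. Gluing.} The words of Step 1 are uncontrolled outside their own neighborhoods. To combine them, let $J=P_2$. Both axes lie in the $xz$ plane, so $JAJ=A^{-1}$ and $JBJ=B^{-1}$ throughout $K$. If $\bar u$ denotes the positive word $u$ read backwards, then $\bar u=Ju^{-1}J$. Reversal symmetries of this kind are familiar in NMR [18]. For positive words $u,v$ we obtain the positive word
\begin{equation}\label{glue}
u\,v\,\bar u\,\bar v=u\,v\,J\,u^{-1}v^{-1}J .
\end{equation}
The right side equals 1 when $u=J$, whatever $v$ is. It also equals 1 when $v=J$, whatever $u$ is. Hence at every point of $K$
\[
d(uv\bar u\bar v,1)\le2\min\{d(u,J),\,d(v,J)\}.
\]

Suppose that this minimum is at most $\eta<\pi$ on a nonempty set $Y$. Every power of $A$ or of $B$ is at distance $\pi$ from $J$, so the word (\ref{glue}) contains both letters. Its cyclic shifts are conjugate to it, and thus are equally close to 1. Shift $A$ or $B$ to the front and delete it. What remains is a positive word within $2\eta$ of $A^{-1}$ or $B^{-1}$ on $Y$.

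Now let $Y_1,Y_2\subset K_0$ be reversible. On each of them every word is a uniform limit of positive words, and by Lemma 2 so is the constant $J$. Taking $u$ close to $J$ on $Y_1$ and $v$ close to $J$ on $Y_2$ shows that $Y_1\cup Y_2$ is reversible. By Step 1 and induction on a finite cover, every compact subset of $K_0$ is reversible. On every such subset $J$ is therefore a uniform limit of positive words.

\emph{Step 3. The pairs that generate finite groups.} By Lemma 1 there are at most three points in $K\setminus K_0$. In the octahedral case both angles are $90^\circ$ and the axes are perpendicular. In the icosahedral case both angles are $72^\circ$ and the axes have inner product $\pm1/\sqrt5$. The quaternion of $AB$ then has real part $\cos^236^\circ\mp\sin^236^\circ/\sqrt5$, so $AB$ has order 3 for one sign and order 5 for the other. Thus no isomorphism matches the two icosahedral pairs.

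The icosahedral group is simple and nonabelian, and the octahedral group is solvable. By Goursat's lemma the values of words at the exceptional points fill the direct product of their groups. Positive words suffice because this product is finite. Each of these groups is normalized by $J$ and is a maximal finite subgroup of $SO(3)$, so it contains $J$. Hence one positive word $u$ equals $J$ at all the exceptional points.

The set where $d(u,J)\ge\eta$ is a compact subset of $K_0$. By Step 2 some positive word $v$ is within $\eta$ of $J$ on it. The gluing argument now applies with $Y=K$. Since $\eta$ is arbitrary, $K$ is reversible.
\end{pf}

For the rate of convergence we use the Hadamard and $\pi/8$ gates
\[
H=R(k,\pi),\quad k=(\hat x+\hat z)/\sqrt2,\qquad T=R(\hat z,\pi/4).
\]
They generate a dense group. It contains the tetrahedral group $\mathcal T$ of order 12, which includes $P_1,P_2,P_3$. Put $S=HT$ and define the signed sum
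\[
q=\sum_{a\in\mathcal T}a(S^8-S)a^{-1}-\sum_{j=1}^3(1-P_j).
\]
The numbers $s_j=\operatorname{tr}S^j-1$ obey $s_{2j}=s_j^2-2$. Starting from $s_1=-1-1/\sqrt2$ we find
\[
s_2=\sqrt2-\tfrac12,\qquad s_4=\tfrac14-\sqrt2,\qquad s_8=\tfrac1{16}-\tfrac1{\sqrt2}.
\]
So $\operatorname{tr}(S^8-S)=17/16$. Schur's lemma gives $\sum_{a\in\mathcal T}aMa^{-1}=4\operatorname{tr}M$ for every $3\times3$ matrix $M$. Therefore
\begin{equation}\label{quarter}
q=\tfrac{17}4-4=\tfrac14\qquad\text{on }\mathbb R^3 .
\end{equation}
By (\ref{pow}), a fixed word can thus divide any small unknown rotation by four, to first order.

\begin{lemma}
There are two positive words $\Phi,\Psi$ and constants $C,\varepsilon_0>0$ with the following property. If $(h,t)$ is within $\varepsilon\le\varepsilon_0$ of $(H,T)$, then $(\Phi(h,t),\Psi(h,t))$ is within $C\varepsilon^2$ of $(WHW^{-1},WTW^{-1})$ for some $W$ with $d(W,1)\le C\varepsilon$.
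\end{lemma}

\begin{pf}
Write $e^v$ for the rotation with rotation vector $v$. After conjugating by a rotation of angle $O(\varepsilon)$, we may assume that the axis of $t$ is $\hat z$ and that the axis of $h$ lies in the $xz$ plane. Then, with $\alpha,\beta,\mu=O(\varepsilon)$,
\[
t=e^{\beta\hat z}T,\qquad
h=e^{\mu\hat y/2}e^{\alpha k}He^{-\mu\hat y/2}=e^{\alpha k+\mu\hat y}H+O(\varepsilon^2).
\]
It follows that $ht^4=e^{\alpha k+\mu\hat y+4\beta\hat x}HT^4+O(\varepsilon^2)$, where $HT^4$ is a quarter-turn about the $y$ axis. In the fourth power the components perpendicular to $\hat y$ cancel. Up to $O(\varepsilon^2)$ we have
\[
h^2=e^{2\alpha k},\qquad t^8=e^{8\beta\hat z},\qquad (ht^4)^4=e^{4\mu\hat y}.
\]

Express each group element occurring in $q$ and $q^2$ as a word in $H,T$, and evaluate that word at $h,t$ instead. This changes the conjugating elements in (\ref{pow}) by $O(\varepsilon)$, and changes the result by $O(\varepsilon^2)$ when $f=O(\varepsilon)$. By (\ref{quarter}),
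\begin{equation}\label{newton}
(h^2)^{-2q}\,\big((ht^4)^4\big)^{-q}\,h=H+O(\varepsilon^2),\qquad
(t^8)^{-2q^2}\,t=T+O(\varepsilon^2).
\end{equation}

It remains to remove the inverses from (\ref{newton}). We use the self-correcting sequence of Bouland and Giurgica-Tiron [12]. Let $a=P_1+O(\varepsilon)$ and $b=P_3+O(\varepsilon)$. Then $ab=R(m,\pi+\nu)$ with $m=\hat y+O(\varepsilon)$ and $\nu=O(\varepsilon)$. Also $ba=R(a^{-1}m,\pi+\nu)$, and $a^{-1}m=-m+O(\varepsilon)$. Hence
\[
(ab)^2(ba)^2=1+O(\varepsilon^2).
\]
Since $H$ and $T$ have finite order, we can take $a$ and $b$ to be positive words in $h,t$, with $a$ beginning with either letter. Deleting that first letter from $(ab)^2(ba)^2$ leaves a positive word equal to $h^{-1}+O(\varepsilon^2)$ or $t^{-1}+O(\varepsilon^2)$. Substituting these in (\ref{newton}) gives $\Phi$ and $\Psi$.
\end{pf}

\begin{pf}[ of Theorem 1(a)]
For a $\theta$-device $F$, let $W_0$ be the rotation such that $W_0^{-1}(A_{\hat z},A_{\hat x})W_0$ is in standard position. The tuples $(W_0^{-1}A_nW_0)_{n\in N}$ form a compact set. By Lemma 1, the words on this set satisfy the hypotheses of Lemma 2. So there are words uniformly close to the constants $H$ and $T$, and by Lemma 3 they can be made positive. For any $\delta>0$ we thus have sequences $h_0,t_0$ whose values are within $\delta$ of $W_0HW_0^{-1}$ and $W_0TW_0^{-1}$ on every $\theta$-device.

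Fix $\delta\le\varepsilon_0$ with $2C\delta\le\pi/180$, and define
\[
h_{j+1}=\Phi(h_j,t_j),\qquad t_{j+1}=\Psi(h_j,t_j),\qquad \delta_j=C^{-1}(C\delta)^{2^j}.
\]
Words commute with conjugation. By Lemma 4 there are frames $W_j$ such that $(h_j,t_j)$ is within $\delta_j$ of $W_j(H,T)W_j^{-1}$ and $d(W_{j+1},W_j)\le C\delta_j$. They converge to a frame $W_F$ with $d(W_j,W_F)\le2C\delta_j$. So $(h_j,t_j)$ is within $(1+4C)\delta_j$ of $W_F(H,T)W_F^{-1}$. The lengths are $O_\theta(\Lambda^j)$, where $\Lambda$ is the greater of the lengths of $\Phi$ and $\Psi$.

By the Solovay-Kitaev theorem [19], every $g$ is within $\eta/2$ of a word in $H,T$ of length $\ell=O(\log^4(1/\eta))$. We may take it positive, since $H^2=T^8=1$. Substitute $h_j,t_j$ in it, with the least $j$ for which $(1+4C)\delta_j\ell\le\eta/2$. Then $2^j=O(\log(1/\eta))$, and the theorem follows with $c=4+\log_2\Lambda$.
\end{pf}

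By Lemma 1 and the choice of $\delta$, the frame $W_F$ moves $\hat z$ by at most $40^\circ$. We use this for the conditional gate.

\begin{pf}[ of Theorem 2]
Work in the frame $W$, where the conditional pulse produces $U=W^{-1}VW$. Suppose first that $U^{-1}$ and all products of single-qubit gates, which we call local gates, are available exactly.

Let $X$ be the compact set of all $U$ that arise from $\|V-\mathrm{CZ}\|\le\kappa$ and from frames that move $\hat z$ by at most $40^\circ$. For $\kappa=0$ its members are $1-2|\psi\rangle\langle\psi|$, where $\psi$ is a product state with both Bloch vectors within $40^\circ$ of $-\hat z$. These gates are entangling. Any entangling gate, together with the local gates, generates a dense subgroup of $PU(4)$ [20].

An automorphism of $PU(4)$ is conjugation by a unitary or an antiunitary. By Schur's lemma, the only nontrivial one that fixes all local gates is the spin flip
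\[
\tau(U)=(\sigma_y\otimes\sigma_y)\,\overline U\,(\sigma_y\otimes\sigma_y).
\]
It reverses both Bloch vectors, so $X\cap\tau(X)=\emptyset$ when $\kappa=0$. By compactness, for a small absolute $\kappa>0$ the set $X$ still consists of entangling gates and is still disjoint from $\tau(X)$. Lemma 2 then gives a word $v$ in $U$ and local gates that is as close as we wish to $\mathrm{CZ}$ throughout $X$.

Write $v=e^f\,\mathrm{CZ}$. For each of the 16 two-qubit Pauli gates $P$, the gate $P'=\mathrm{CZ}\,P\,\mathrm{CZ}$ is local. Since $\sum_PP=0$ on the Lie algebra,
\[
M=\prod_PvP'v^{-1}P=\exp\Big(\sum_P(1-P)f+O(\|f\|^2)\Big)=\exp\big(16f+O(\|f\|^2)\big).
\]
Let $q_i$ be the sum $q$ acting on qubit $i$. Its signs add up to zero. So $q_i$ multiplies a Pauli operator by $1/4$ if that operator is nontrivial on qubit $i$, and by 0 otherwise. Hence $r=q_1^2+q_2^2-q_1q_2$ equals $1/16$ on the whole Lie algebra, and $M^{-r}v=\mathrm{CZ}+O(\|f\|^2)$.

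Each repetition of this step squares the error, up to a constant factor, and multiplies the length by at most a constant. We obtain $\mathrm{CZ}$ at polylogarithmic length. The same then holds for $g$, which is a product of local gates and at most three $\mathrm{CZ}$ gates [21].

Next we remove $U^{-1}$ by the refocusing map of ref.~[11]. The positive word $E=U^2$ is within $2\kappa$ of 1. Replace $E$ by $\prod_PPEP$, with the factor $P=1$ first. The new word is $1+O(\|E-1\|^2)$ and still begins with $U$. For small $\kappa$, iterating and deleting that first letter gives $U^{-1}$ at polylogarithmic length.

Finally, replace each single-qubit gate by its sequence from Theorem 1. In each of these two substitutions it suffices to use accuracy $\eta/(6L)$, where $L$ is the length of the word before the substitution. The total length is polylogarithmic in $1/\eta$, with an absolute exponent.
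\end{pf}

We do not claim that these sequences are ready for the laboratory. The exponents $c$ and $c'$ are large and have not been optimized. The constant $C_\theta$ comes from a compactness argument, and we have no bound on it. The single-qubit threshold is exact, but we have not found the best $\kappa$ for the conditional gate. The errors must repeat from one use of a pulse to the next, so decoherence, leakage and crosstalk are not covered. The protected quantity is the total phase of the cyclic states. It is a pure AA phase if every pulse, as executed, has $\int U^\dagger\mathcal HU\,dt=0$, where $\mathcal H$ is its Hamiltonian and $U$ its propagator, because that condition is inherited by sequences. The theorems hold whether or not this is so.

\bigskip
\noindent{\bf Reference}

[1] X.-B. Wang and K. Matsumoto, quant-ph/0104127.

[2] A. Blais and A.-M. S. Tremblay, quant-ph/0105006.

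[3] X.-B. Wang and K. Matsumoto, \emph{A Clarification on the Detection of Aharanov-Anandan's phase and fault tolerate computation with symmetric SQUID}, arXiv e-print (May 2001).

[4] K. R. Brown, A. W. Harrow and I. L. Chuang, Phys. Rev. A {\bf 70}, 052318 (2004).

[5] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. A {\bf 89}, 022341 (2014).

[6] H. Xu {\it et al}, arXiv:2604.02962.

[7] H. G. Tonchev and N. V. Vitanov, arXiv:2604.21594.

[8] K. Khodjasteh, D. A. Lidar and L. Viola, Phys. Rev. Lett. {\bf 104}, 090501 (2010).

[9] Y. Hao and M. Bukov, arXiv:2610.24039.

[10] B. W. Reichardt and L. K. Grover, quant-ph/0506242.

[11] I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden, arXiv:1602.07963.

[12] A. Bouland and T. Giurgica-Tiron, arXiv:2112.02040.

[13] M. H. Freedman, A. Kitaev and J. Lurie, quant-ph/0209113.

[14] F. A. Calderon-Vargas and J. P. Kestner, arXiv:1607.04638.

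[15] H. S. M. Coxeter, \emph{Regular Polytopes}, 3rd ed. (Dover, 1973).

[16] I. Kaplansky, Trans. Amer. Math. Soc. {\bf 70}, 219 (1951), Theorem 7.2; see also J. Dixmier, \emph{$C^*$-Algebras}, 11.1.8.

[17] A. Thom, Canad. Math. Bull. {\bf 56}, 424 (2013).

[18] B. Luy {\it et al}, J. Magn. Reson. {\bf 176}, 179 (2005).

[19] C. M. Dawson and M. A. Nielsen, quant-ph/0505030.

[20] J.-L. Brylinski and R. Brylinski, quant-ph/0108062.

[21] G. Vidal and C. M. Dawson, Phys. Rev. A {\bf 69}, 010301 (2004).

\end{document}
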